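\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Eb}{\overline{\mathbb E}}
\newcommand{\R}{\mathbb R}
\newcommand{\fe}{f_{\mathrm e}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\im}{Im}

\title{Symmetric Test Channels for the Binary CEO Problem\\ under Logarithmic Loss}
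\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We settle the question whether binary symmetric test channels, with time
  sharing, attain the rate--distortion region of the binary CEO problem under
  logarithmic loss. In this problem $L$ agents observe a uniform bit through
  independent binary symmetric channels. For $L=2$ the answer is yes at all noise
  levels. This proves an assumption that Nangir, Asvadi, Ahmadian-Attari and
  Chen~(2018) adopted on numerical evidence, and it gives the region explicitly.
  For every $L\ge3$ the answer is no in general.

  More precisely, let $L^*(p)$ be the largest number of agents with crossover $p$
  for which symmetric test channels suffice. We show that $L^*(p)$ is finite for
  every $p\in(0,\frac12)$, that $L^*(p)=2$ for small $p$, and that $L^*(p)$ has the
  exact order $e^{\pi^2/(2\delta)}/(\delta\log(1/\delta))$ as $\delta=1-2p\to0$.
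  The same statements hold for the lossless many-help-one problem of Gel'fand and
  Pinsker.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the optimal test channels for several encoders that describe
noisy copies of one uniform bit. The source is invariant under a flip of that bit,
and the question is whether the test channels can be taken to share this symmetry.
We describe each channel by the two values of its posterior mean and study how the
asymmetries of different channels interact.

\paragraph{The binary CEO problem.} In the CEO problem~\cite{BZV}, $L$ agents
compress conditionally independent observations of a source for a common decoder.
Courtade and Weissman~\cite{CW} found a single-letter description of the
rate--distortion region under logarithmic loss. The same expression is the rate
region of the lossless many-help-one problem of Gel'fand and Pinsker~\cite{GP}. It
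contains a non-convex optimisation over one test channel per agent. For Gaussian
sources, Gaussian test channels are optimal~\cite{UAZ}. For a uniform bit observed
through binary symmetric channels (BSCs), the case $L=1$ is Mrs.\ Gerber's
lemma~\cite{WZ}, which says that a BSC is the best test channel.

For $L\ge2$ the binary region has, to our knowledge, been evaluated only
numerically. Courtade and Weissman search a mesh of test channels for their
two-agent example. Nangir et al.~\cite[Sec.~III]{N18} assume that both test
channels are BSCs and justify this by numerical optimisation; the BSC region is then
the benchmark for code design with $L$ agents in~\cite{N19}. Wolf et
al.~\cite{Wolf} pose the evaluation problem in its many-help-one form, derive the
inner bound given by BSCs, and compare it with an exhaustive search for $L=2,3$.

\paragraph{Two agents.} Theorem~\ref{thm:two} shows that time sharing between BSCs
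attains the whole region when $L=2$. The proof also evaluates the two-encoder
multiterminal region of~\cite{CW} for the doubly symmetric binary source
(Corollary~\ref{cor:mt}).

\paragraph{More than two agents.} The statement does not extend to larger $L$. It
fails for three identical agents with accurate observations
(Theorem~\ref{thm:three}). At every noise level it fails, even for the sum rate,
when $L$ is large and even (Theorem~\ref{thm:fail}). On the other hand, it holds
when the observations are weak and $L$ is below an exponentially large threshold
(Theorem~\ref{thm:hold}). The last two results match up to a constant factor
(Corollary~\ref{cor:order}).

\paragraph{Related methods.} The closest earlier result is Pichler's proof of the
averaged BSC conjecture~\cite{Pichler}, which bounds the mutual information between
the outputs of two test channels from above. We use his bias coordinates and his
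splitting of this mutual information into an even and an odd part. The CEO problem
needs a bound from below. Lemma~\ref{lem:coupling} supplies both directions; it is an
exact form of the estimates in~\cite[Sec.~3.2]{Pichler}. In
Section~\ref{sec:many}, the first-order conditions are the bitangency conditions of
Witsenhausen and Wyner~\cite{WW}, and the second-order argument is a perturbation in
the sense of Gohari and Anantharam~\cite{GA}. Both are applied to the skews of a
pair of channels in~\cite[Sec.~4]{Pichler}, where the function $\cG$
of~\eqref{eq:G} also appears. The use of H\"older's inequality on a product of
characteristic functions is due to Esseen~\cite{Esseen}, and the oscillation behind
Theorem~\ref{thm:fail} is a lattice effect of the kind found by Bahadur and Ranga
Rao~\cite{BR}. No step of the proofs relies on numerical computation.

\paragraph{Organisation.} Section~\ref{sec:setting} defines the regions and
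sketches the arguments. Sections~\ref{sec:two}, \ref{sec:three} and~\ref{sec:many}
treat two, three and many agents. Section~\ref{sec:conclusion} lists what remains
open.

\section{Model, coordinates and outline}\label{sec:setting}

Logarithms are natural, $h_2$ is the binary entropy, $a*b:=a(1-b)+b(1-a)$, and
$[k]:=\{1,\dots,k\}$.

\subsection{The two regions}

Let $X$ be uniform on $\{\pm1\}$. For $i\in[L]$ let $Y_i$ be the output of a BSC
with input $X$ and crossover $p_i\in(0,\frac12)$, and put $\delta_i:=1-2p_i$. A
\emph{test channel} maps $Y_i$ to a binary variable $U_i$. All $2L$ channels act
independently.

\begin{definition}
  A tuple of test channels defines the polyhedron of all $(R_1,\dots,R_L,D)$ with
  \begin{equation}\label{eq:poly}
    \sum_{i\in A}R_i\ge I(Y_A;U_A\mid U_{A^c})\quad(A\subseteq[L]),\qquad
    D\ge H(X\mid U_{[L]}).
  \end{equation}
  Let $\cA$ be the convex hull of the union of these polyhedra, and let
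  $\cB\subseteq\cA$ be the convex hull obtained from tuples of BSCs alone. Let
  $L^*(p)$ be the supremum of all $L$ for which $\cA=\cB$ when
  $p_1=\dots=p_L=p$.
\end{definition}

In the CEO problem, agent $i$ describes $n$ independent copies of $Y_i$ at rate
$R_i$. For each copy of $X$ the decoder outputs a distribution $\hat x$ on
$\{\pm1\}$ and incurs the loss $-\log\hat x(X)$, whose average must be at most $D$.
The closure of the set of achievable tuples is $\cA$, by~\cite[Thm.~3]{CW} and its
extension to any number of encoders in the appendix of that paper. The restriction
to binary $U_i$ is due to Jana~\cite{Jana}, and the time-sharing variable
of~\cite{CW} is our convex hull. If $D$ is read as the rate of a further encoder that
observes $X$, then $\cA$ is also the region of rates that allow lossless recovery of
$X$~\cite{GP}, \cite[Thm.~1]{Wolf}. These results only serve to interpret $\cA$; the
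proofs below start from~\eqref{eq:poly}.

Write $r_i:=I(Y_i;U_i\mid X)$ and $H_A:=H(X\mid U_A)$.

\begin{lemma}\label{lem:support}
  We have $\cA=\cB$ if and only if $w_0D+\sum_iw_iR_i$ has the same minimum on both
  regions for all positive weights. Number the agents so that $w_1\le\dots\le w_L$,
  and let $K$ be the number of agents with $w_i<w_0$. If $K=0$, both minima are
  $w_0\log2$. Otherwise they equal $w_1\log2$ plus the minimum of the Lagrangian
  \begin{equation}\label{eq:lagr}
    \cL:=\sum_{i=1}^Kw_ir_i+\sum_{k=1}^K\lambda_kH_{[k]},\qquad
    \lambda_k:=w_{k+1}-w_k\ \ (k<K),\quad \lambda_K:=w_0-w_K,
  \end{equation}
  over all test channels and over BSCs, respectively.
\end{lemma}

\begin{proof}
  The rate bound in~\eqref{eq:poly} equals $\sum_{i\in A}r_i+H_{A^c}-H_{[L]}$. It is
  non-decreasing in $A$, and it is supermodular because the $U_i$ are independent
  given $X$. The rates therefore form a contra-polymatroid (cf.~\cite{CZBW}). Its
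  vertices are $R_k=r_k+H_{[k-1]}-H_{[k]}$ and the points obtained by renumbering the
  agents. So each region is the sum of the non-negative orthant and the convex hull
  of a compact set of vertices. This gives the first claim.

  For increasing weights the greedy algorithm selects the vertex just displayed. For
  $k>K$ we have $w_kR_k\ge w_0(H_{[k-1]}-H_{[k]})$, with equality for a BSC of
  crossover $\frac12$. These agents can thus be discarded, and summation by parts
  gives~\eqref{eq:lagr}.
\end{proof}

An additional agent can always be given a weight above $w_0$. Hence, for identical
agents, $\cA=\cB$ holds exactly when $L\le L^*(p)$.

\subsection{Biases and log-likelihood ratios}

The \emph{bias} of the $i$-th test channel is $S_i:=\E[Y_i\mid U_i]$. It has mean
zero and at most two atoms in $[-1,1]$. Conversely, such a law with atoms $s_u$ and
weights $\pi_u$ comes from the channel $P(u\mid y)=\pi_u(1+s_uy)$. We identify a
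channel with $S_i\equiv0$, called \emph{degenerate}, with the BSC of crossover
$\frac12$. For any other channel we write
\[
  \eta_i\pm s_i\ \text{ for the atoms of }S_i,\qquad
  \xi_i\pm m_i\ \text{ for the atoms of }\ell_i:=\artanh(\delta_iS_i),
\]
where $|\eta_i|<s_i$ and $|\xi_i|<m_i$. The channel is a BSC exactly when its
\emph{skew} $\eta_i$ vanishes, and then we call it the BSC of bias $s_i$.

Put $f(z):=(1+z)\log(1+z)$ and let $\fe$ be its even part, so that $\fe'=\artanh$
and
\begin{equation}\label{eq:series}
  \fe(z)=\sum_{k\ge1}\frac{z^{2k}}{2k(2k-1)},\qquad
  f(z)=\fe(z)+z-\sum_{k\ge1}\frac{z^{2k+1}}{2k(2k+1)}.
\end{equation}
Since $\E[X\mid U_i]=\delta_iS_i$, we have
\begin{equation}\label{eq:single}
  I(Y_i;U_i)=\E\fe(S_i),\qquad I(X;U_i)=\E\fe(\delta_iS_i),\qquad
  r_i=\E[\fe(S_i)-\fe(\delta_iS_i)].
\end{equation}
The symbol $\Eb$ denotes an expectation in which $S_1,\dots,S_L$ keep their laws but
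are \emph{independent}.

\begin{definition}
  For a set $A$ of agents let $B_A:=\E[X\mid U_A]$ and $x_A:=\sum_{j\in A}\ell_j$.
  For $|a|<1$ put
  \[
    \psi_A(a):=\fe(a)-\E f(aB_A),\qquad
    \Gamma_A(a):=\E\,\frac{1-B_A^2}{1+aB_A}.
  \]
  In particular $\psi_\emptyset=\fe$ and $\Gamma_\emptyset=1$.
\end{definition}

\begin{proposition}\label{prop:rep}
  For $i\notin A$,
  \begin{equation}\label{eq:resp}
    H_{A\cup\{i\}}=H_A-\E\psi_A(\delta_iS_i),\qquad
    \psi_A''(a)=\frac{\Gamma_A(a)}{1-a^2}.
  \end{equation}
  With $k(x):=\cosh x\,\log(2\cosh x)-x\sinh x$,
  \begin{equation}\label{eq:llr}
    \Gamma_A(\tanh\theta)=\cosh\theta\;\Eb\Bigl[\sech(x_A+\theta)\prod_{j\in A}\sech\ell_j\Bigr],
    \qquad H_A=\Eb\Bigl[k(x_A)\prod_{j\in A}\sech\ell_j\Bigr].
  \end{equation}
  For a non-degenerate channel,
  \begin{equation}\label{eq:weights}
    P(\ell_j=\xi_j\pm m_j)\,\sech(\xi_j\pm m_j)=\frac{\sinh(m_j\mp\xi_j)}{\sinh2m_j}.
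  \end{equation}
\end{proposition}

\begin{proof}
  Since $U_i$ and $U_A$ are independent given $X$, their joint law has density
  $1+\delta_iS_iB_A$ with respect to the product of its marginals. Hence
  $I(X;U_i\mid U_A)=I(X;U_i)-I(U_i;U_A)=\E\psi_A(\delta_iS_i)$. Moreover
  \[
    (1-a^2)\psi_A''(a)=1-\E\frac{(1-a^2)B_A^2}{1+aB_A}=\Gamma_A(a)+a\,\E B_A=\Gamma_A(a).
  \]
  The law of $U_A$ has density
  $\frac12\prod_j(1+\tanh\ell_j)+\frac12\prod_j(1-\tanh\ell_j)=\cosh x_A\prod_j\sech\ell_j$
  with respect to the product of its marginals, and $B_A=\tanh x_A$. This
  gives~\eqref{eq:llr}. Equation~\eqref{eq:weights} is the condition
  $\E\tanh\ell_j=0$ solved for the weights.
\end{proof}

We shall also use the Fourier integrals
\begin{equation}\label{eq:fourier}
  \sech x=\frac12\int_\R\frac{e^{\mathrm itx}}{\cosh(\pi t/2)}\dd t,\qquad
  k(x)=\frac12\int_\R\frac{e^{\mathrm itx}}{(1+t^2)\cosh(\pi t/2)}\dd t .
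\end{equation}
The first is classical. The second holds because both sides are bounded solutions of
$k-k''=\sech$.

\subsection{Outline of the proofs}

\paragraph{Two agents.} By~\eqref{eq:single}, the quantities that involve one agent
depend only on the law of $|S_i|$. They are unchanged if agent $i$ uses a BSC whose
bias is drawn from that law. Time sharing allows any coupling of the two draws, and
one coupling reproduces $I(U_1;U_2)$ as well.

\paragraph{Three agents.} For small $p$, the cost $r_i$ is governed by the logarithms
of the two error probabilities of the agent. Two agents that mostly err in one
direction, checked by a third that mostly errs in the other, are cheaper than any
symmetric tuple for a suitable choice of weights.

\paragraph{Many agents.} With an even number of equal BSCs, $x_{[L]}$ lies in the
lattice $2m\mathbb Z$, which contains the point of greatest uncertainty. A common
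skew $\xi$ moves this lattice by $L\xi$. The gain is of order $L^2\xi^2$ and the cost
of order $L\xi^2$, but the gain carries the weight $e^{-\pi^2/(2m)}$
that~\eqref{eq:fourier} gives to the frequency $\pi/m$. Below the resulting
threshold, we show that the first-order conditions contract the skews to zero.

\section{Two agents}\label{sec:two}

\begin{theorem}\label{thm:two}
  For $L=2$ and all $p_1,p_2\in(0,\frac12)$, $\cA=\cB$. Explicitly, with
  $q:=p_1*p_2*d_1*d_2$, the region is the convex hull of the union over
  $d_1,d_2\in[0,\frac12]$ of the sets given by
  \begin{gather}
    R_i\ge h_2(q)-h_2(d_i)\quad(i=1,2),\qquad
    R_1+R_2\ge\log2+h_2(q)-h_2(d_1)-h_2(d_2),\label{eq:rates}\\
    D\ge h_2(p_1*d_1)+h_2(p_2*d_2)-h_2(q).\nonumber
  \end{gather}
\end{theorem}

\begin{lemma}\label{lem:coupling}
  Let $Y_1,Y_2$ be uniform signs with $\E Y_1Y_2=\rho\in[0,1)$. For any two binary
  test channels there is a coupling $(\sigma_1,\sigma_2)$ of $|S_1|$ and $|S_2|$ such
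  that $I(U_1;U_2)=\E\fe(\rho\sigma_1\sigma_2)$.
\end{lemma}

\begin{proof}
  A mean-zero law with atoms $a>0>-b$ has the odd moments
  $ab(a^{2k}-b^{2k})/(a+b)$, whose sign does not depend on $k\ge1$. So the numbers
  $o_k:=\Eb(S_1S_2)^{2k+1}$ are all non-negative or all non-positive. The law of
  $(U_1,U_2)$ has density $1+\rho S_1S_2$ with respect to the product law, and
  \eqref{eq:series} gives
  \[
    I(U_1;U_2)=\Eb f(\rho S_1S_2)
    =\Eb\fe(\rho S_1S_2)-\sum_{k\ge1}\frac{\rho^{2k+1}o_k}{2k(2k+1)}.
  \]
  For $\theta\in[0,1]$ the density $1-\theta S_1S_2$ also defines a coupling of $S_1$
  and $S_2$, and
  \[
    \Eb\bigl[(1-\theta S_1S_2)\fe(\rho S_1S_2)\bigr]
    =\Eb\fe(\rho S_1S_2)-\theta\sum_{k\ge1}\frac{\rho^{2k}o_k}{2k(2k-1)}.
  \]
  The $k$-th term of the first series is $\rho\frac{2k-1}{2k+1}\in[0,1]$ times that
  of the second. As all terms have one sign, the two expressions agree for some
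  $\theta\in[0,1]$. Take $\sigma_i=|S_i|$ under this coupling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
  One vertex of~\eqref{eq:poly} is
  \begin{gather*}
    R_1=I(Y_1;U_1),\qquad R_2=I(Y_2;U_2)-I(U_1;U_2),\\
    D=\log2-I(X;U_1)-I(X;U_2)+I(U_1;U_2),
  \end{gather*}
  and the other is obtained by exchanging the agents. Apply
  Lemma~\ref{lem:coupling} with $\rho=\delta_1\delta_2$. By~\eqref{eq:single}, each
  vertex is the expectation of the corresponding vertex for the BSCs of biases
  $\sigma_1,\sigma_2$. It thus lies in $\cB$. Evaluating~\eqref{eq:poly} for BSCs of
  crossovers $d_1,d_2$ gives the stated inequalities.
\end{proof}

In the two-encoder multiterminal problem the decoder reproduces $Y_1$ and $Y_2$,
with logarithmic losses $D_1$ and $D_2$. The main theorem of~\cite{CW} states that
its region is obtained from the rate bounds in~\eqref{eq:poly} and
$D_i\ge H(Y_i\mid U_1,U_2)$ by time sharing, with binary $U_i$ for binary sources.

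\begin{corollary}\label{cor:mt}
  For the doubly symmetric binary source with crossover $p\in(0,\frac12]$, this
  region is the convex hull of the union over $d_1,d_2\in[0,\frac12]$ of the sets
  given by~\eqref{eq:rates} with $q=p*d_1*d_2$ and by
  \[
    D_1\ge h_2(d_1)+h_2(p*d_2)-h_2(q),\qquad D_2\ge h_2(d_2)+h_2(p*d_1)-h_2(q).
  \]
\end{corollary}

\begin{proof}
  With $\rho=1-2p$ we have
  $H(Y_1\mid U_1,U_2)=\log2-\E\fe(S_1)-\E\fe(\rho S_2)+I(U_1;U_2)$, and symmetrically
  for $Y_2$. The preceding proof applies.
\end{proof}

\section{Three agents with accurate observations}\label{sec:three}

\begin{theorem}\label{thm:three}
  Let $L=3$, $p_1=p_2=p_3=p$ and $\Lambda:=\log(1/p)$. As $p\to0$, the minimum of
  $6R_1+6R_2+7R_3+31D-6\log2$ is at least $(12-o(1))p\Lambda$ on $\cB$ and at most
  $(\frac{45}4+o(1))p\Lambda$ on $\cA$. Hence $L^*(p)=2$ for all sufficiently small
  $p$.
\end{theorem}

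By Lemma~\ref{lem:support}, the quantity to be minimised is
\[
  \cL=6r_1+6r_2+7r_3+H_{[2]}+24H_{[3]}.
\]
We have $H_A=\frac12\sum_uJ\bigl(P(U_A=u\mid X=1),P(U_A=u\mid X=-1)\bigr)$, where
\[
  J(x,y):=x\log(1+y/x)+y\log(1+x/y).
\]
The function $J$ is symmetric and increasing in each argument, and
\begin{equation}\label{eq:J}
  x\log(y/x)\le J(x,y)\le x\log(1+y/x)+x .
\end{equation}

\begin{lemma}\label{lem:three-bsc}
  Every tuple of BSCs has $\cL\ge12p\Lambda-O(p)$.
\end{lemma}

\begin{proof}
  Let the crossovers be $d_i\le\frac12$ and put $\varepsilon_i:=p*d_i\in[p,\frac12]$.
  By symmetry assume $\varepsilon_1\le\varepsilon_2$. Concavity of $h_2$ gives
  \[
    r_i=h_2(\varepsilon_i)-h_2(d_i)\ge(\varepsilon_i-d_i)h_2'(\varepsilon_i)
    \ge p(1-2\varepsilon_i)\log\frac{1-\varepsilon_i}{\varepsilon_i}
    \ge p\log\frac1{\varepsilon_i}-2p .
  \]
  Keep only the two outcomes in which agent $1$ disagrees with all others. Then
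  \[
    H_{[2]}\ge J\Bigl(\frac{\varepsilon_1}2,\frac{\varepsilon_1}2\Bigr)=\varepsilon_1\log2,
    \qquad
    H_{[3]}\ge J\Bigl(\frac p4,\frac{\varepsilon_2\varepsilon_3}4\Bigr)
    \ge\frac p4\log\frac{\varepsilon_2\varepsilon_3}p .
  \]
  With $\varepsilon_1=yp$, the first bound gives
  $6r_1+H_{[2]}\ge6p\Lambda+p(y\log2-6\log y-12)\ge6p\Lambda-O(p)$. The second gives
  $6r_2+6r_3+24H_{[3]}\ge6p\Lambda-24p$. Add these and use $r_3\ge0$.
\end{proof}

\begin{lemma}\label{lem:three-z}
  Some tuple of test channels has $\cL\le\frac{45}4p\Lambda+O(p\log\Lambda)$.
\end{lemma}

\begin{proof}
  Let $a_i:=P(U_i=-1\mid Y_i=1)$ and $b_i:=P(U_i=1\mid Y_i=-1)$ be
  \[
    a_1=a_2=0,\qquad b_1=b_2=\sqrt p/\Lambda,\qquad a_3=1/\Lambda,\qquad b_3=\sqrt p .
  \]
  The corresponding error probabilities given $X$ are $\alpha_i=a_i+p(1-a_i-b_i)$ and
  $\beta_i=b_i+p(1-a_i-b_i)$, and
  $2r_i=h_2(\alpha_i)-h_2(a_i)+h_2(\beta_i)-h_2(b_i)$. We use
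  $h_2(\alpha_1)\le p\Lambda+p$, and bound the other differences by concavity and
  $h_2'(y)\le\log(1/y)$. This gives
  \[
    r_1=r_2\le\tfrac34p\Lambda+O(p\log\Lambda),\qquad
    r_3\le\tfrac14p\Lambda+O(p\log\Lambda).
  \]
  By~\eqref{eq:J}, an outcome contributes $O(p)$ to $H_A$ if one of its two
  conditional probabilities is $O(p/\Lambda)$. This covers the outcomes with
  $U_1=U_2$, because $\alpha_1^2$ and $\beta_1^2$ are $O(p/\Lambda)$. It also covers
  the remaining outcomes of $(U_1,U_2,U_3)$, because $\alpha_1\alpha_3$ and
  $\beta_1\beta_3$ are $O(p/\Lambda)$. Hence $H_{[3]}=O(p)$ and
  $H_{[2]}\le J(p,\sqrt p)+O(p)\le\frac12p\Lambda+O(p)$. Finally
  $9+\frac74+\frac12=\frac{45}4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
  The two bounds are Lemmas~\ref{lem:three-bsc} and~\ref{lem:three-z}. They give
  $L^*(p)<3$ for small $p$, and Theorem~\ref{thm:two} gives $L^*(p)\ge2$.
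\end{proof}

\section{Many agents}\label{sec:many}

\subsection{Statements and structure of the proof}

Put
\begin{equation}\label{eq:G}
  N(\delta):=\frac{e^{\pi^2/(2\delta)}}{\delta\log(1/\delta)},\qquad
  \cG(s):=\frac{(1-s^2)\artanh s}s=1-\sum_{k\ge1}\frac{2s^{2k}}{4k^2-1}.
\end{equation}
The series shows that $\cG$ is concave on $(0,1)$ and that $\cG(s)\le1-\frac23s^2$.
In this section $c$ and $C$ denote positive absolute constants, which may change
from line to line.

\begin{theorem}\label{thm:fail}
  Let all agents have crossover $p\in(0,\frac12)$, and put $\delta=1-2p$. For all
  sufficiently large even $L$, some point of $\cA$ has a smaller sum rate than every
  point of $\cB$ with the same distortion. If $\delta\le\frac14$, this holds for all
  even $L\ge CN(\delta)$.
\end{theorem}

\begin{theorem}\label{thm:hold}
  There are absolute constants $\delta_0,c_0>0$ with the following property. If
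  $\delta:=\max_i\delta_i\le\delta_0$ and $L\le c_0N(\delta)$, then $\cA=\cB$.
\end{theorem}

\begin{corollary}\label{cor:order}
  The number $L^*(p)$ is finite for every $p\in(0,\frac12)$, and
  $cN(\delta)\le L^*(p)\le CN(\delta)$ for all sufficiently small $\delta=1-2p$.
\end{corollary}

The proof has four steps.
\begin{enumerate}
\item[(A)] \emph{At high rates, the best tuple of BSCs has equal biases.}
\item[(B)] \emph{For large even $L$, a common skew improves this tuple.}
\item[(C)] \emph{At a minimiser, the skew of each agent is bounded by the asymmetry
    of the functions $\Gamma_A$.}
\item[(D)] \emph{This asymmetry is in turn bounded by the skews.}
\end{enumerate}
Steps (A) and (B) prove Theorem~\ref{thm:fail}, and steps (C) and (D) prove
Theorem~\ref{thm:hold}.

\subsection{Step (A): the best symmetric tuple}

In steps (A) and (B) the agents are identical. We take $w_1=\dots=w_L=w$ and
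$w_0=1+w$, so that
\begin{equation}\label{eq:sumlagr}
  \cL=H_{[L]}+w\sum_i\E\gamma(S_i),\qquad \gamma(u):=\fe(u)-\fe(\delta u).
\end{equation}
For $0\le u<1$,
\begin{equation}\label{eq:gamma}
  \gamma'(u)=\artanh u-\delta\artanh\delta u\ge(1-\delta^2)\artanh u,\qquad
  \gamma''(u)=\frac{1-\delta^2}{(1-u^2)(1-\delta^2u^2)}.
\end{equation}
Put $\Theta(u):=(1-\delta^2u^2)^3\gamma'(u)/u$, with $\Theta(0):=1-\delta^2$. Call
$s\in(0,1)$ \emph{admissible} if $\Theta(u')<\Theta(u)$ whenever $s\le u<1$ and
$0\le u'<u$.

Near $u=1$ the function $\Theta$ is increasing and unbounded, so every $s$ close
enough to $1$ is admissible. If $\delta\le\frac14$, then every $s$ is admissible.
Indeed, $\gamma'(u)/u=\sum_{k\ge0}b_ku^{2k}$ with $b_k=(1-\delta^{2k+2})/(2k+1)$, and
$(k+1)b_{k+1}\ge b_k/3$. The derivative of $\log\Theta$ with respect to $u^2$ is
therefore at least $\frac13-3\delta^2/(1-\delta^2)>0$.

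\begin{lemma}\label{lem:equal}
  Let $s$ be admissible. There is a $w>0$ for which $L$ copies of the BSC of bias $s$
  minimise~\eqref{eq:sumlagr} among all tuples of BSCs.
\end{lemma}

\begin{proof}
  Consider BSCs of biases $s_1,\dots,s_L\in[0,1]$. Write $\psi_i,\Gamma_i,B_i$ for
  the quantities attached to $A=[L]\setminus\{i\}$. The law of $B_i$ is symmetric, so
  $\psi_i$ is even and $\Gamma_i(a)=\E[(1-B_i^2)/(1-a^2B_i^2)]$. By~\eqref{eq:resp},
  \begin{equation}\label{eq:psiprime}
    \frac{\psi_i'(a)}a=\int_0^1\frac{\Gamma_i(av)}{1-a^2v^2}\dd v
    =\int_0^1\E\frac{1-B_i^2}{(1-a^2v^2)(1-a^2v^2B_i^2)}\dd v .
  \end{equation}
  Put $q_i(u):=\delta\psi_i'(\delta u)/\gamma'(u)$, extended continuously to $u=0$.
  Then $\partial\cL/\partial s_i=\gamma'(s_i)(w-q_i(s_i))$ and $q_i(1^-)=0$. So every
  minimiser satisfies
  \begin{equation}\label{eq:kkt}
    s_i<1,\qquad q_i(s_i)\le w,\qquad q_i(s_i)=w\ \text{ if }s_i>0 .
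  \end{equation}
  We need three monotonicity properties.
  \begin{enumerate}
  \item[(i)] \emph{$q_i(u)$ is strictly decreasing in $u$.} Its numerator and
    denominator vanish at $0$. The ratio of their derivatives is
    $\delta^2(1-u^2)\Gamma_i(\delta u)/(1-\delta^2)$, which is strictly decreasing.
  \item[(ii)] \emph{$\Theta(u)q_i(u)/(1-\delta^2u^2)$ is non-increasing in $u$.} It
    equals $\delta^2(1-a^2)^2\psi_i'(a)/a$ with $a=\delta u$, and the claim is read
    off from~\eqref{eq:psiprime}.
  \item[(iii)] \emph{For $j\ne i$, $q_i(u)$ is non-increasing in $s_j$, and
    $q_i(u)/(1-\delta^2s_j^2)$ is non-decreasing in $s_j$.} By~\eqref{eq:llr}
    and~\eqref{eq:psiprime}, $q_i(u)$ is a positive mixture over $y$, not depending
    on $s_j$, of the terms
    \[
      \sech m_j\,\frac{\sech(y+m_j)+\sech(y-m_j)}2=\frac{\cosh y}{\cosh^2y+\sinh^2m_j}.
    \]
    Each term decreases in $m_j$. It becomes non-decreasing after multiplication by
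    $\cosh^2m_j=1/(1-\delta^2s_j^2)$.
  \end{enumerate}

  Let $q$ be the function $q_i$ when all other biases equal $s$, and set $w:=q(s)$.
  Take a minimiser among BSCs, with $s_1$ the largest bias. If $s_1<s$, then (i) and
  (iii) give $q_1(s_1)\ge q(s_1)>w$, contrary to~\eqref{eq:kkt}. Hence $s_1\ge s$ and
  $q_1(s_1)=w$.

  Suppose $s_j<s_1$ for some $j$. The function $q_j$ arises from $q_1$ by raising one
  bias from $s_j$ to $s_1$. By (iii), then (ii) and admissibility,
  \[
    \frac{q_1(s_1)}{1-\delta^2s_j^2}\le\frac{q_j(s_1)}{1-\delta^2s_1^2}
    <\frac{q_j(s_j)}{1-\delta^2s_j^2}.
  \]
  So $q_j(s_j)>w$, again contrary to~\eqref{eq:kkt}. Thus all biases equal $s_1$.
  Finally, $s_1>s$ would give $w=q_1(s_1)\le q(s_1)<w$.
\end{proof}

\subsection{Step (B): a common skew is an improvement}

\begin{lemma}\label{lem:saddle}
  Let $s$ be admissible, $w$ as in Lemma~\ref{lem:equal}, and $m:=\artanh\delta s$.
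  If $L$ is even and
  \begin{equation}\label{eq:crit}
    L-1>\frac{2(1+m^2)\cosh^3m}{\cG(s)}\,e^{\pi^2/(2m)},
  \end{equation}
  then no tuple of BSCs minimises~\eqref{eq:sumlagr} among all test channels.
\end{lemma}

\begin{proof}
  Give $\ell_j$ the atoms $\xi_j\pm m$. For small $\xi_j$ this defines a test channel,
  because $0<s<1$. Then $\cL$ is a smooth symmetric function of
  $(\xi_1,\dots,\xi_L)$, and it is invariant under negating all of them. Along
  $\xi_1=\dots=\xi_L$, its first derivative at the origin is thus zero and its second
  derivative is $L\cL_{11}+L(L-1)\cL_{12}$, where subscripts denote partial
  derivatives at the origin. By Lemma~\ref{lem:equal} it suffices to show that this is
  negative. Put
  \[
    a:=\delta s,\qquad P_L:=2^{-L}\binom L{L/2},\qquad Z:=\frac{\pi P_L}m\sech^Lm .
  \]

  \emph{The diagonal entry.} With the other channels symmetric, $\cL$ equals
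  $\E\Phi(S_1)$ plus a constant, where $\Phi(u)=w\gamma(u)-\psi_1(\delta u)$ is even
  and $\Phi'(\pm s)=0$. Both atoms of $S_1$ move with velocity $(1-a^2)/\delta$, and
  $\psi_1$ is convex. Hence
  \[
    \cL_{11}=\frac{(1-a^2)^2}{\delta^2}\Phi''(s)\le\frac{(1-a^2)^2}{\delta^2}\,w\gamma''(s).
  \]
  Here $w=\delta\psi_1'(a)/\gamma'(s)$, and $(1-a^2)^2\psi_1'(a)\le a\Gamma_1(0)$
  by~\eqref{eq:psiprime}. With~\eqref{eq:gamma} this gives
  $\cL_{11}\le s\Gamma_1(0)\gamma''(s)/\gamma'(s)\le\Gamma_1(0)\cosh^2m/\cG(s)$.

  A sum of $L-1$ independent uniform signs is odd and takes no value with probability
  above $P_L$. Also $\sum_{n\ne0}\sech(nm)\le m^{-1}\int_\R\sech=\pi/m$.
  So~\eqref{eq:llr} gives $\Gamma_1(0)\le Z\cosh m$, and
  \[
    \cL_{11}\le Z\cosh^3m/\cG(s).
  \]

  \emph{The off-diagonal entry.} By~\eqref{eq:llr}, \eqref{eq:weights}
  and~\eqref{eq:fourier},
  \[
    H_{[L]}=\frac12\int_\R\frac{\prod_j\phi(t,\xi_j)}{(1+t^2)\cosh(\pi t/2)}\dd t,\qquad
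    \phi(t,\xi):=\sum_\pm\frac{\sinh(m\mp\xi)}{\sinh2m}\,e^{\mathrm it(\xi\pm m)}.
  \]
  At $\xi=0$ we have $\phi=\sech m\cos tm$ and
  $\partial_\xi\phi=\mathrm i\sech m\,(t\cos tm-\coth m\sin tm)$. The terms
  $\E\gamma(S_i)$ have no mixed derivative, so
  \[
    -\cL_{12}=\sech^Lm\int_0^\infty
    \frac{(t\cos tm-\coth m\sin tm)^2\cos^{L-2}tm}{(1+t^2)\cosh(\pi t/2)}\dd t .
  \]
  Since $L$ is even, the integrand is non-negative. We keep only the range
  $\pi/(2m)\le t\le\pi/m$. There $\cos tm\le0\le\sin tm$, so the square is at least
  $t^2\cos^2tm$. Moreover $t^2/(1+t^2)\ge1/(1+m^2)$ and
  $\cosh(\pi t/2)\le e^{\pi^2/(2m)}$. The integral of $\cos^Ltm$ over this range is
  $\pi P_L/(2m)$. Therefore
  \[
    -\cL_{12}\ge\frac{Z\,e^{-\pi^2/(2m)}}{2(1+m^2)},
  \]
  and~\eqref{eq:crit} gives $\cL_{11}+(L-1)\cL_{12}<0$.
\end{proof}

\subsection{Step (C): the skew of one agent}

In steps (C) and (D) the agents need not be identical, and $\delta=\max_i\delta_i$ is
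smaller than a suitable absolute constant. We fix a minimiser of a
Lagrangian~\eqref{eq:lagr} over all test channels; it exists by compactness.
Degenerate agents have no influence on the functions $\Gamma_A$, and we disregard
them. Define the \emph{asymmetry}
\[
  \zeta_A:=\sup_{|a|\le\delta}\frac{|\Gamma_A'(a)+\Gamma_A'(-a)|}{\Gamma_A(0)},\qquad
  \zeta:=\max_A\zeta_A<\infty .
\]

\begin{lemma}\label{lem:skew}
  Every agent satisfies $s_i<1$ and $|\eta_i|\le C\delta\,\zeta\,\cG(s_i)$.
\end{lemma}

\begin{proof}
  Write $\eta,s$ for $\eta_i,s_i$. Negating all biases preserves $\cL$ and $\zeta$, so
  we may assume $\eta\ge0$. By~\eqref{eq:single} and~\eqref{eq:resp}, $\cL$ depends on
  the $i$-th channel through $\E\Phi(S_i)$, where
  \[
    \Phi''(y)=w_i\,\omega(y)-G(y),\qquad \omega(y):=\frac1{1-y^2},\qquad
    G(y):=\frac{\Gamma(\delta_iy)}{1-\delta_i^2y^2},
  \]
  and $\Gamma:=\delta_i^2\bigl(w_i\Gamma_\emptyset+\sum_{k\ge i}\lambda_k\Gamma_{[k]\setminus\{i\}}\bigr)$.

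  \emph{Bitangency.} The number $\E\Phi(S_i)$ is the value at $0$ of the secant of
  $\Phi$ through the two atoms. Its derivative with respect to an atom $y$ is the
  weight of $y$ times the difference between $\Phi'(y)$ and the slope of the secant.
  Since $\Phi'(y)\to\pm\infty$ as $y\to\pm1$, both atoms lie in $(-1,1)$, and the
  secant is tangent at both. Consequently $\Phi''(y)$ and $y\Phi''(y)$ integrate to
  zero over $[\eta-s,\eta+s]$. The probability densities proportional to $\omega$ and
  to $G$ on this interval thus have the same mean. Call it $\eta+\Delta$.

  \emph{The mean of $\omega$.} For $0\le u\le s$ put
  $P(u):=\omega(\eta+u)\omega(\eta-u)$. Then
  \[
    \omega(\eta+u)-\omega(\eta-u)=4\eta uP(u),\qquad
    \omega(\eta+u)+\omega(\eta-u)\le2(1-u^2)P(u).
  \]
  The function $(1-u^2)^2P(u)$ is non-decreasing, because its logarithm is
  \[
    \sum_{k\ge1}\frac{\eta^{2k}}k\bigl[(1-u)^{-2k}+(1+u)^{-2k}\bigr].
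  \]
  Apply Chebyshev's integral inequality to this function and $u^2/(1-u^2)$, with the
  measure $\mathrm du/(1-u^2)$. It gives the second inequality in
  \[
    \Delta\ge2\eta\,\frac{\int_0^su^2P(u)\dd u}{\int_0^s(1-u^2)P(u)\dd u}
    \ge2\eta\,\frac{\int_0^su^2(1-u^2)^{-2}\dd u}{\artanh s}
    =\eta\Bigl(\frac1{\cG(s)}-1\Bigr)\ge\frac{2\eta s^2}{3\cG(s)}.
  \]

  \emph{The mean of $G$.} We have $\Gamma(a)=\int(1+ab)^{-1}\mu(\mathrm db)$ for a
  positive measure $\mu$ on $[-1,1]$ of mass $\Gamma(0)$. In particular
  $G\ge\Gamma(0)/2$. The even part of $G$ is
  \[
    \int\frac{\mu(\mathrm db)}{(1-\delta_i^2y^2)(1-\delta_i^2b^2y^2)},
  \]
  which is $C\delta^2\Gamma(0)$-Lipschitz as a function of $y^2$. The odd part is
  $C\delta\zeta\Gamma(0)$-Lipschitz in $y$, by the definition of $\zeta$. Hence
  $G(\eta+u)-G(\eta-u)\le C\Gamma(0)(\delta^2\eta+\delta\zeta)u$, and
  $\Delta\le Cs^2(\delta^2\eta+\delta\zeta)$.

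  The two bounds give $\eta\le C\cG(s)(\delta^2\eta+\delta\zeta)$. As $\cG\le1$ and
  $\delta$ is small, the first term on the right can be absorbed on the left.
\end{proof}

The derivative of $\artanh$ on $[-\delta,\delta]$ is at most $1/(1-\delta^2)$, so
Lemma~\ref{lem:skew} gives
\begin{equation}\label{eq:xi}
  |\xi_j|\le C\delta^2\zeta\,\cG(s_j),\qquad
  |\xi_j|<m_j\le\frac{\delta s_j}{1-\delta^2}\le2\delta .
\end{equation}

\subsection{Step (D): the asymmetry of a set of agents}

\begin{lemma}\label{lem:asym}
  Every set $A$ of agents satisfies $\zeta_A\le C\bigl(\delta^2+L/N(\delta)\bigr)\zeta$.
\end{lemma}

\begin{proof}
  We may assume $A\ne\emptyset$. Sums and products run over $j\in A$, and $x:=x_A$.

  \emph{Step 1: centring.} For $z\in\R$ let $\E_z$ refer to the law under which the
  $\ell_j$ are independent and equal $\xi_j\pm m_j$ with probabilities proportional to
  $\sinh(m_j\mp\xi_j)e^{\pm zm_j}$. By~\eqref{eq:llr} and~\eqref{eq:weights},
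  $\Gamma_A(\tanh\theta)$ is a positive multiple of $M(\theta)\cosh\theta$, where
  $M(\theta):=\E_z[e^{-zx}\sech(x+\theta)]$. Differentiating
  $(M(\theta)-M(-\theta))\cosh\theta$ shows that
  \begin{equation}\label{eq:zetaM}
    \zeta_A\le C\sup_{|\theta|\le1}\frac{|M'(\theta)+M'(-\theta)|}{M(0)}.
  \end{equation}
  The mean $\E_z\ell_j$ increases with $z$, with derivative at most $m_j^2$. It
  vanishes at the point $z_j$ given by
  \[
    2z_jm_j=\log\frac{\sinh(m_j+\xi_j)}{m_j+\xi_j}-\log\frac{\sinh(m_j-\xi_j)}{m_j-\xi_j}.
  \]
  Since $0\le\coth y-1/y\le y/3$ for $y>0$, we have $|z_j|\le|\xi_j|/3$. We fix $z$
  between the smallest and the largest $z_j$ such that $\E_zx=0$. By~\eqref{eq:xi},
  \begin{equation}\label{eq:z}
    |z|\le\tfrac12,\qquad |z|+|z_j|\le C\delta^2\zeta .
  \end{equation}
  Write $\E_z\ell_j=\xi_j+m_j\beta_j$, and put
  \[
    v_j:=\operatorname{Var}_z\ell_j=m_j^2(1-\beta_j^2),\qquad
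    \tau:=\sum_jv_j\le4\delta^2L,\qquad \bar s:=\frac1\tau\sum_jv_js_j .
  \]
  Then $m_j|\beta_j|\le|\xi_j|+m_j^2|z-z_j|$. By~\eqref{eq:xi}, \eqref{eq:z} and the
  concavity of $\cG$,
  \begin{equation}\label{eq:third}
    \sum_jv_jm_j|\beta_j|\le C\delta^2\zeta\,\bigl(\cG(\bar s)+\delta^2\bigr)\tau .
  \end{equation}

  \emph{Step 2: the denominator.} We claim that
  \begin{equation}\label{eq:den}
    M(0)\ge c\,P_z(|x|\le2)\ge c\,(1+\tau)^{-1/2}.
  \end{equation}
  The first inequality is clear. For $\tau\le1$ the second follows from Chebyshev's
  inequality. For $\tau>1$, a centred normal variable of variance $\tau$ lies in
  $[-2,2]$ with probability at least $c/\sqrt\tau$. The centred summands of $x$ are
  bounded by $4\delta$, so by the Berry--Esseen theorem~\cite[Sec.~XVI.5]{Feller} the
  probability for $x$ differs from this by at most $C\delta/\sqrt\tau$. The claim
  follows for small $\delta$.

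  \emph{Step 3: the characteristic function.} Let $\chi_j$ be the characteristic
  function of $\ell_j-\E_z\ell_j$, so that $\chi:=\prod_j\chi_j$ is that of $x$. With
  $\sinc y:=\sin y/y$, direct computation gives
  \begin{align*}
    |\chi_j(t)|^2&=1-(1-\beta_j^2)\sin^2m_jt,\\
    \im\chi_j(t)&=\tfrac12(1-\beta_j^2)\,m_jt\,
    \bigl[\sinc\bigl((1-\beta_j)m_jt\bigr)-\sinc\bigl((1+\beta_j)m_jt\bigr)\bigr].
  \end{align*}
  Since $|\sinc'y|\le|y|/3$, we obtain $|\im\chi_j(t)|\le v_jm_j|\beta_j||t|^3/3$. Put
  \[
    \Omega_j(t):=\exp\Bigl(-\frac{\tau\sin^2m_jt}{2m_j^2}\Bigr),\qquad
    \Omega:=\prod_j\Omega_j^{v_j/\tau}.
  \]
  Each factor of $\Omega$ is at least $|\chi_j|$ and at least $e^{-1/2}$. Also
  $|\im\chi|\le\sum_j|\im\chi_j|\prod_{k\ne j}|\chi_k|$. With~\eqref{eq:third} this
  yields
  \begin{equation}\label{eq:chi}
    |\chi(t)|\le\Omega(t),\qquad
    |\im\chi(t)|\le C\delta^2\zeta\,\bigl(\cG(\bar s)+\delta^2\bigr)\tau\,|t|^3\,\Omega(t).
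  \end{equation}

  \emph{Step 4: the numerator.} Move the contour of the first integral
  in~\eqref{eq:fourier} to $\R-\mathrm iz$, which crosses no pole. This gives
  \[
    M'(\theta)+M'(-\theta)=\mathrm i\int_\R\kappa(t-\mathrm iz)\chi(t)\dd t,\qquad
    \kappa(u):=\frac{u\cos u\theta}{\cosh(\pi u/2)}.
  \]
  For $|\theta|\le1$ and $|z|\le\frac12$ we have
  $|\kappa(t-\mathrm iz)-\kappa(t)|\le C|z|(1+|t|)e^{-\pi|t|/2}$. The function
  $\kappa$ is odd and the real part of $\chi$ is even, so only $\im\chi$ contributes
  to $\int\kappa\chi$. Combining \eqref{eq:zetaM}, \eqref{eq:z}, \eqref{eq:den}
  and~\eqref{eq:chi},
  \begin{equation}\label{eq:main}
    \zeta_A\le C\delta^2\zeta\sqrt{1+\tau}\,
    \Bigl[I_1+\bigl(\cG(\bar s)+\delta^2\bigr)\tau I_2\Bigr],
  \end{equation}
  where
  \[
    I_1:=\int_\R(1+|t|)e^{-\pi|t|/2}\Omega(t)\dd t,\qquad
    I_2:=\int_\R t^4e^{-\pi|t|/2}\Omega(t)\dd t .
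  \]
  If $\tau\le1$, then $\Omega\le1$ gives $\zeta_A\le C\delta^2\zeta$. From now on let
  $\tau>1$.

  \emph{Step 5: the lattice frequencies.} By H\"older's inequality, each of $I_1,I_2$
  is at most the geometric mean, with weights $v_j/\tau$, of the same integrals with
  $\Omega_j$ in place of $\Omega$. Moreover
  \[
    \Omega_j(t)\le\sum_{n\in\mathbb Z}\exp\bigl(-2\tau(t-\pi n/m_j)^2/\pi^2\bigr).
  \]
  Put $T:=\pi|n|/m_j$, so that $T\ge1$ for $n\ne0$. The $n$-th term contributes at
  most $C\tau^{-1/2}(1+T)e^{-\pi T/2}$ to the first integral. Hence
  $I_1\le C\tau^{-1/2}$. To the second integral it contributes at most $C\tau^{-5/2}$
  if $n=0$, and at most $C\tau^{-1/2}T^4e^{-\pi T/2}$ otherwise.

  By~\eqref{eq:xi} and $1/s_j\ge2-s_j$, we have $\pi/m_j\ge T_0+(1-s_j)/\delta$ with
  $T_0:=\pi/\delta-2\pi\delta$. For small $\delta$, the function
  $T^4e^{-\pi T/2}e^{T}$ is decreasing on $[T_0,\infty)$. Summing over $n$ therefore
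  gives
  \[
    I_2\le C\tau^{-1/2}\,\Pi,\qquad
    \Pi:=\prod_j\bigl(\tau^{-2}+\varepsilon e^{-(1-s_j)/\delta}\bigr)^{v_j/\tau},\qquad
    \varepsilon:=\delta^{-4}e^{-\pi^2/(2\delta)}.
  \]
  So~\eqref{eq:main} becomes
  $\zeta_A\le C\delta^2\zeta\,[1+(\cG(\bar s)+\delta^2)\tau\Pi]$.

  \emph{Step 6: conclusion.} If $\tau\varepsilon\le1$, then $\tau\Pi\le2$ and
  $\zeta_A\le C\delta^2\zeta$. Otherwise
  $\tau^{-2}<\varepsilon^2\le\varepsilon e^{-1/\delta}$, and hence
  $\Pi\le2\varepsilon e^{-y/\delta}$ with $y:=1-\bar s$. Since
  $\cG(1-y)\le2y\log(e/y)$, we have
  $(\cG(\bar s)+\delta^2)e^{-y/\delta}\le C\delta\log(1/\delta)$. With
  $\tau\le4\delta^2L$,
  \[
    \delta^2\bigl(\cG(\bar s)+\delta^2\bigr)\tau\Pi
    \le CL\,\delta^4\varepsilon\,\delta\log(1/\delta)=CL/N(\delta).\qedhere
  \]
\end{proof}

\subsection{Proof of the two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
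  Fix an admissible $s$ and an even $L$ satisfying~\eqref{eq:crit}. By
  Lemmas~\ref{lem:support} and~\ref{lem:saddle}, the minimum of
  $(1+w)D+w\sum_iR_i$ is strictly smaller on $\cA$ than on $\cB$. A point of $\cA$
  that attains it has the required property.

  If $\delta\le\frac14$, take $s=1-\delta$. Then $m\le1$,
  $1/m\le1/(\delta s)\le1/\delta+\frac43$ and $\cG(s)\ge\frac12\delta\log(1/\delta)$.
  So the right-hand side of~\eqref{eq:crit} is at most $CN(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hold}]
  Take a minimiser of any Lagrangian~\eqref{eq:lagr}. For small enough $\delta_0$ and
  $c_0$, Lemma~\ref{lem:asym} gives $\zeta\le\zeta/2$, so $\zeta=0$. By
  Lemma~\ref{lem:skew}, all skews vanish and the minimiser consists of BSCs. Now
  Lemma~\ref{lem:support} gives $\cA=\cB$.
\end{proof}

Corollary~\ref{cor:order} follows from the two theorems and the remark after
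Lemma~\ref{lem:support}.

\section{Conclusion}\label{sec:conclusion}

Time sharing between symmetric test channels is always optimal in the binary CEO
problem under logarithmic loss with two agents, and two is the largest number of
agents for which this is true. For weak observations the symmetric region is exact up
to a number of agents of order $N(\delta)$, and for identical agents it is not exact
beyond that order.

Some questions are left open. We have not determined $L^*(p)$ for intermediate $p$,
nor shown that it is monotone in $p$. Our estimates do not decide whether
$L^*(p)/N(\delta)$ converges as $\delta\to0$. Finally, where $\cA\ne\cB$ we exhibit
better test channels but do not identify the optimal ones.

\begin{thebibliography}{99}

\bibitem{BZV} T.~Berger, Z.~Zhang and H.~Viswanathan, The CEO problem,
  \emph{IEEE Trans. Inf. Theory} 42 (1996), 887--902.

\bibitem{CW} T.~A. Courtade and T.~Weissman, Multiterminal source coding under
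  logarithmic loss, \emph{IEEE Trans. Inf. Theory} 60 (2014), 740--761.
  arXiv:1110.3069.

\bibitem{GP} S.~I. Gel'fand and M.~S. Pinsker, Coding of sources on the basis of
  observations with incomplete information, \emph{Probl. Inf. Transm.} 15 (1979),
  115--125.

\bibitem{UAZ} Y.~U\u{g}ur, I.~E. Aguerri and A.~Zaidi, Vector Gaussian CEO problem
  under logarithmic loss and applications, \emph{IEEE Trans. Inf. Theory} 66 (2020).
  arXiv:1811.03933.

\bibitem{WZ} A.~D. Wyner and J.~Ziv, A theorem on the entropy of certain binary
  sequences and applications: Part~I, \emph{IEEE Trans. Inf. Theory} 19 (1973),
  769--772.

\bibitem{N18} M.~Nangir, R.~Asvadi, M.~Ahmadian-Attari and J.~Chen, Analysis and code
  design for the binary CEO problem under logarithmic loss, \emph{IEEE Trans.
  Commun.} 66 (2018), 6003--6014. arXiv:1801.00435.

\bibitem{N19} M.~Nangir, R.~Asvadi, J.~Chen, M.~Ahmadian-Attari and T.~Matsumoto,
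  Successive Wyner--Ziv coding for the binary CEO problem under logarithmic loss,
  \emph{IEEE Trans. Commun.} 67 (2019), 7512--7525. arXiv:1812.11584.

\bibitem{Wolf} A.~Wolf, D.~C. Gonz\'alez, M.~D\"orpinghaus, J.~C.~S. Santos Filho and
  G.~Fettweis, On the binary lossless many-help-one problem with independently
  degraded helpers, arXiv:1701.06416 (2017).

\bibitem{Pichler} G.~Pichler, Three conjectures on binary channels for the doubly
  symmetric binary source, arXiv:2609.27991 (2026).

\bibitem{WW} H.~S. Witsenhausen and A.~D. Wyner, A conditional entropy bound for a
  pair of discrete random variables, \emph{IEEE Trans. Inf. Theory} 21 (1975),
  493--501.

\bibitem{GA} A.~A. Gohari and V.~Anantharam, Evaluation of Marton's inner bound for
  the general broadcast channel, \emph{IEEE Trans. Inf. Theory} 58 (2012), 608--619.

\bibitem{Esseen} C.-G. Esseen, On the Kolmogorov--Rogozin inequality for the
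  concentration function, \emph{Z. Wahrsch. Verw. Gebiete} 5 (1966), 210--216.

\bibitem{BR} R.~R. Bahadur and R.~Ranga Rao, On deviations of the sample mean,
  \emph{Ann. Math. Statist.} 31 (1960), 1015--1027.

\bibitem{Jana} S.~Jana, Alphabet sizes of auxiliary random variables in canonical
  inner bounds, in \emph{Proc. 43rd Conference on Information Sciences and Systems},
  2009.

\bibitem{CZBW} J.~Chen, X.~Zhang, T.~Berger and S.~B. Wicker, An upper bound on the
  sum-rate distortion function and its corresponding rate allocation schemes for the
  CEO problem, \emph{IEEE J. Sel. Areas Commun.} 22 (2004), 977--987.

\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its
  Applications}, vol.~II, 2nd ed., Wiley, 1971.

\end{thebibliography}

\end{document}
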